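# Restricted Path Integrals for the Dilute Electron-Hole Plasma: The Nodes Decide the Statistics of the Exciton

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the nodal surface affects the restricted path integral for the spin-polarized, equal-mass electron-hole plasma. We work in the thermodynamic limit, with unscreened Coulomb forces, at low density $\rho$ and temperatures of order $\rho^{2/3}$. Paired nodes give the free energy of an ideal Bose gas of excitons, including its phase transition, and so does the exact problem. Every time-independent nodal surface that factors into electron and hole parts gives at least the free energy of an ideal *Fermi* gas of excitons. At zero temperature the best such surface is too high by $0.877/r_s^2$ Ha per pair, to leading order. The upper bounds are unconditional. The lower bounds contain one explicit error term, which is negligible if the pair correlation of identical particles stays bounded. That term is absent under a no-binding condition, which we prove when identical particles have a strong enough repulsive core.

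## 1. INTRODUCTION

Feynman's path integral [1] turns a quantum gas into a classical gas of loops. For fermions the loops carry signs. Ceperley [2] removed the signs by discarding every path that touches the nodes of a trial density matrix. The price is a bias that depends on the trial nodes and that the simulation cannot measure.

Shumway and Ceperley [3] applied this method to the electron-hole plasma. They argued that free-particle nodes block the exchange of two excitons. Using paired nodes instead, they found signs of Bose condensation in a system of 19 pairs. This leaves two questions. Do paired nodes give the correct thermodynamics for an infinite system? What system does one simulate if the nodes factor?

We answer both at low density, under the conditions stated in Section 4. Paired nodes are exact on the energy scale of the transition. Factorized nodes, however well optimized, cost at least as much free energy as turning the excitons into fermions.

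## 2. RESTRICTED PATHS AND NODAL SURFACES

We use Hartree units. The electrons are at $R_a=(a_1,a_2,\dots)$ and the holes at $R_b=(b_1,b_2,\dots)$. A particle of either kind has position $x_k$ and charge $e_k=\pm1$. The Hamiltonian is

$$H=-\frac12\sum_k\Delta_k+\sum_{k<l}\frac{e_ke_l}{|x_k-x_l|}+W. \tag{1}$$

Here $W$ is the sum of $w(x_k-x_l)$ over pairs of identical particles, with $w\ge0$ radial, bounded and of finite range. The plasma of Ref. [3] has $w=0$. "Antisymmetric" will mean antisymmetric in each species.

Place $N$ pairs in a cube with hard walls and volume $N/\rho$, at temperature $T=1/\beta$. Let $\Psi_T$ be real, continuous and antisymmetric, and let $\Omega$ be the set of configurations in the open cube with $\Psi_T\neq0$. With $S$ the imaginary-time action, the restricted partition function is

$$e^{-\beta F}=\frac1{N!^2}\sum_{\mathcal P}(-1)^{\mathcal P}\int dR\int_{R\to\mathcal PR,\ R_t\in\Omega}dR_t\,e^{-S[R_t]}. \tag{2}$$

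Only even permutations contribute. By the Feynman-Kac formula, (2) is the trace of $e^{-\beta H}$ on antisymmetric functions with Dirichlet conditions on $\partial\Omega$. The eigenvalues are given by the min-max principle, applied to antisymmetric Lipschitz functions $\Psi$ with compact support in $\Omega$. At $T=0$, $F$ is the fixed-node energy. The *exact problem* is the one in which all configurations in the cube are allowed.

The *paired nodes* of Ref. [3] are those of

$$\Psi_T=\det\left[e^{-c|a_i-b_j|^2}\right],\qquad c>0. \tag{3}$$

### 2.1 Product nodes and a change of statistics

*Product nodes* are those of any function $\Psi_T=G_a(R_a)G_b(R_b)$ with continuous antisymmetric factors. They include the nodes of every real Slater-Jastrow function with one determinant per species. For such nodes set

$$\Phi=\operatorname{sgn}G_b(R_b)\,\Psi. \tag{4}$$

The sign is locally constant on $\Omega$, so $\Phi$ and $\Psi$ have the same probability density and the same kinetic energy density. But $\Phi$ is symmetric in the holes. It therefore *changes sign* when two electron-hole pairs are exchanged. The map (4) is modeled on Girardeau's map for one dimension [4].

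## 3. EARLIER WORK

Carlson *et al.* [5] and Astrakharchik *et al.* [6] found numerically that paired nodes lower the energy of strongly attractive Fermi gases. Mitas [7] showed that pairing joins nodal cells that a product keeps apart. Chang and Pandharipande [8] remarked that both kinds of nodes give the binding energy in the extreme molecular limit. None of these works bounds the error of the best product nodes.

For the present plasma, Golomedov *et al.* [9] found that diffusion Monte Carlo energies with paired nodes follow the dilute Bose gas formula, with the scattering length of Ref. [10].

Fefferman [11] and Conlon, Lieb and Yau [12] derived an ideal gas of atoms from the Coulomb Hamiltonian, assuming a stability inequality. Their density is exponentially small in $1/T$, so the atoms obey classical statistics. Hainzl and Seiringer [13] obtained condensed pairs starting from the BCS functional. We know of no earlier derivation of the quantum degenerate gas of atoms from the three-dimensional Coulomb Hamiltonian.

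## 4. THE DILUTE ELECTRON-HOLE PLASMA

For a pair with center $X=(a+b)/2$ and separation $r=a-b$, define

$$t=-\tfrac14\Delta_X,\qquad h=-\Delta_r-\frac1{|r|}+\frac14 .$$

The ground state of $h$ is $\varphi\propto e^{-|r|/2}$, with eigenvalue zero. If $Q$ projects onto its orthogonal complement, then $h\ge\frac3{16}Q$. For $n$ particles we put $A=H+n/8$, which subtracts the binding energy. We use the scaled variables

$$\tau=T\rho^{-2/3},\qquad f=\left(F/N+\tfrac14\right)\rho^{-2/3}.$$

The ideal gases of mass 2 and unit density have free energies per particle

$$f_{B,F}(\tau)=\sup_\mu\,[\mu-P_{B,F}(\tau,\mu)],\qquad P_{B,F}=\mp\tau\int\frac{d^3k}{(2\pi)^3}\log\left(1\mp e^{-(k^2/4-\mu)/\tau}\right). \tag{5}$$

The upper signs refer to bosons, for which $\mu<0$. One has $f_F>f_B$ at every temperature, with $f_B(0)=0$ and $f_F(0)=\frac3{20}(6\pi^2)^{2/3}$.

Let $R_0$ be the absolute constant fixed in Section 5.3. Let $\bar g$ be the equilibrium mean number of pairs of identical particles within distance $R_0$, divided by $\frac{4\pi}3R_0^3\rho N$. This is the short-distance average of their pair correlation function, in the ensemble under discussion. The symbol $o(1)$ refers to $N\to\infty$ followed by $\rho\to0$, at fixed $\tau\ge0$.

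**Theorem 1.** *Let $w=0$. There is an absolute constant $C$ such that:*

*(a) For the paired nodes (3) with any fixed $c>0$, and also for the exact problem,*
$$f_B(\tau)-C\rho^{1/3}\bar g-o(1)\le f\le f_B(\tau)+o(1).$$
*At $T=0$ and small $\rho$, moreover, $\limsup_N F/N\le-\frac14+C\rho\log(1/\rho)$.*

*(b) Uniformly over all product nodes,*
$$f\ge f_F(\tau)-C\rho^{1/3}\bar g-o(1).$$

*(c) At $T=0$ there are product nodes with $f\le f_F(0)+o(1)$.*

The terms containing $\bar g$ matter only if the pair correlation grows at least as fast as $\rho^{-1/3}$. They can be removed when clusters do not bind. Let $\mathcal N$ be the number of particles that have an identical particle within distance $R_0$, and consider the condition

$$A\ge\gamma\,\mathcal N\quad\text{for some }\gamma>0\text{ and all numbers of electrons and holes in }\mathbb R^3. \tag{S}$$

**Theorem 2.** *If the Hamiltonian (1) satisfies (S), then (a), (b) and (c) hold for it without the terms containing $\bar g$. There is an absolute constant $\lambda_0$ such that (S) holds whenever $w(x)\ge\lambda_0$ for $|x|\le R_0$.*

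We prove the upper bounds first. They hold for every $w$ and do not use (S).

### 4.1 Trial states

Put $s=2\log(1/\rho)$. Cutting off $\varphi$ between radii $s-1$ and $s$ gives a normalized radial function $\varphi_s$ with $\langle\varphi_s,h\varphi_s\rangle\le Ce^{-s/2}=C\rho$. Let $u(X_1,\dots,X_N)$ be symmetric and Lipschitz. Suppose that on its support the centers are at least $4s$ apart and at least $s$ from the walls. Define

$$\Psi_u=\sum_\pi(-1)^\pi\,u\!\left(\tfrac{a_1+b_{\pi1}}2,\dots,\tfrac{a_N+b_{\pi N}}2\right)\prod_i\varphi_s(a_i-b_{\pi i}).$$

This function is antisymmetric and its terms have disjoint supports. For small $\rho$, $W$ vanishes on them. The Coulomb energy between two pairs is odd in the separation of either pair, so it averages to zero. Hence

$$\frac{\langle\Psi_u,A\Psi_u\rangle}{\|\Psi_u\|^2}\le\frac{\langle u,\sum_it_i\,u\rangle}{\|u\|^2}+C\rho N. \tag{6}$$

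### 4.2 Paired nodes

On the support of the identity term, the diagonal entries of the matrix in (3) are at least $e^{-cs^2}$. For $j\ne i$ we have $|a_i-b_j|\ge\frac34|X_i-X_j|$. Since the centers are $4s$ apart, the off-diagonal entries of a row sum to at most $Ce^{-9cs^2}$ for large $s$. The matrix is then strictly diagonally dominant for every $N$, so $\Psi_u$ avoids the nodes.

By (6) and min-max, $F+N/4-C\rho N$ is at most the free energy of Bose hard spheres of diameter $4s$. Dyson's bound [14] on their ground state energy per particle is $4\pi\rho s(1+o(1))$. This gives the upper bounds in (a) at $T=0$.

For $T>0$, rescale to unit density, so that the diameter $4s\rho^{1/3}$ tends to zero. Place cubes of side $k^{1/3}-1$ on a lattice of period $k^{1/3}-\frac12$. For large $N$ more than $N/k+1$ of them fit in the box. Fill them with $k$ spheres each. One partly filled cube does not affect the limit $N\to\infty$.

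Symmetrized products show that the free energy is at most the sum over the cubes. At fixed $k$, each eigenvalue in a cube tends to its ideal value as the diameter vanishes. This is because functions vanishing near the coincidence sets, which have codimension three, are dense in $H^1_0$. Letting $k\to\infty$ gives $f\le f_B+o(1)$. The exact free energy is no larger than the restricted one, so it obeys the same bounds.

### 4.3 Product nodes

Use the same cubes. In each, let $D$ be the Slater determinant of the lowest real Dirichlet orbitals, and let $u$ be the symmetrized product of the functions $(|D|-\eta)_+$. Let $G$ be the determinant of all $N$ orbitals, each extended by zero outside its cube.

The support of $(|D|-\eta)_+$ is a compact subset of $\{D\ne0\}$. For small $\rho$ it therefore satisfies the separation conditions, and $D$ stays nonzero when each center is replaced by the position of its electron or of its hole. Thus $\Psi_u$ avoids the nodes of $G(R_a)G(R_b)$.

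As $\eta\to0$, $(|D|-\eta)_+$ converges in $H^1$ to $|D|$, which has the kinetic energy of $D$. Letting $k\to\infty$ in (6) proves (c).

## 5. LOWER BOUNDS

We take $\Phi$ as in (4) for product nodes, and $\Phi=\Psi$ otherwise. We normalize $\Phi$ and write $\langle\cdot\rangle$ for its expectation. An inequality involving only gradients and potentials holds for $\Phi$ if it holds for $\Psi$. The same is true after both are multiplied by a cutoff.

We first sort the particles into pairs at a fixed length $\ell_0$. This controls the kinetic energy of the excitons up to a constant factor. A second, much softer cutoff then recovers the sharp factor.

### 5.1 Sorting the particles into pairs

Let $\ell_0$ be large and $0<\kappa<1/(2\ell_0)$. Through Section 5.3, constants $C$ are independent of $\ell_0$, $\kappa$ and the particle numbers.

For each electron-hole pair $p=(i,j)$, let $d_p$ be the distance from its center $X_p$ to the nearest of the other particles. Set $D_p=\min(d_p,1/\kappa)$ and $s_p=D_p^{1/6}$. With $\zeta(x)=\min(1,\max(0,x))$, define

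$$\theta_p=\frac\pi2\,\zeta\!\left(\frac{D_p}{\ell_0}-1\right)\zeta\!\left(2-\frac{2|r_p|}{s_p}\right).$$

Call $p$ *active* if $\theta_p>0$. Then $D_p>\ell_0$ and $|r_p|<s_p\le D_p/8$. The members of an active pair are each other's unique nearest neighbors, so active pairs share no particles. Two active pairs satisfy $|X_p-X_q|\ge\frac{15}{16}\max(D_p,D_q)$. Hence the balls $O_p$ of radius $D_p/4$ about their centers are disjoint.

For a set $\mathfrak m$ of pairs let

$$\chi_{\mathfrak m}=\prod_{p\in\mathfrak m}\sin\theta_p\prod_{p\notin\mathfrak m}\cos\theta_p .$$

Then $\sum\chi_{\mathfrak m}^2=1$ and $\sum|\nabla\chi_{\mathfrak m}|^2=\sum_p|\nabla\theta_p|^2$. The IMS localization formula [15] gives

$$\langle A-W\rangle=\sum_{\mathfrak m}\langle\chi_{\mathfrak m}\Phi,(A-W)\chi_{\mathfrak m}\Phi\rangle-\tfrac12\Big\langle\sum_p|\nabla\theta_p|^2\Big\rangle. \tag{7}$$

Call an active pair *stretched* if $|r_p|\ge s_p/2$, and let $n_s$ count such pairs. Almost everywhere, $\nabla\theta_p$ vanishes for inactive pairs, and for active ones

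$$|\nabla\theta_p|^2\le C\,\mathbf 1(d_p\le2\ell_0)+CD_p^{-1/3}\,\mathbf 1(p\text{ stretched}). \tag{8}$$

Call a particle *crowded* if it has an identical particle, or any two other particles, within distance $3\ell_0$. Set $R_0=6\ell_0$. A crowded particle that is not counted in $\mathcal N$ has two particles of the other species within $3\ell_0$, and these are counted. Neither of them can serve a second uncounted particle. So at most $2\mathcal N$ particles are crowded, and (8) gives

$$\sum_p|\nabla\theta_p|^2\le C\mathcal N+C\ell_0^{-1/3}n_s. \tag{9}$$

Let $n_{\mathfrak m}$ be the number of particles outside the pairs of $\mathfrak m$. We call these particles *unmatched*. On functions that vanish wherever $\chi_{\mathfrak m}$ does, we have

$$d_p^{-4}\le t_p,\qquad D_p^{-4}\le t_p+\kappa^4\qquad(p\in\mathfrak m), \tag{10}$$

$$n_s\le n_{\mathfrak m}+C\sum_{p\in\mathfrak m}(h_p+D_p^{-4}). \tag{11}$$

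To prove (10), fix everything except $X_p$ and divide space into the Voronoi cells of the other particles. Along a ray from the center of a cell, the function $u(y)$ vanishes for $y\le\ell_0$. The Schwarz inequality gives $|u(y)|^2\le\ell_0^{-1}\int y^2|u'|^2dy$, with the integral taken inside the cell. Therefore $\int y^{-4}|u|^2y^2dy\le\ell_0^{-2}\int y^2|u'|^2dy$, which suffices for $\ell_0\ge2$.

To prove (11), note that active pairs outside $\mathfrak m$ consist of unmatched particles. For $p\in\mathfrak m$, fix everything except $r_p$, which also fixes $s_p$. Then
$$\mathbf 1(|r_p|\ge s_p/2)\le2Q+2\int_{|r|\ge s_p/2}\varphi^2\le C(h_p+D_p^{-4}).$$

### 5.2 The electric field at an exciton

For an unmatched particle $k$, let $\tilde\delta_k$ be the distance to the nearest other unmatched particle. Put $\delta_k=\min(\tilde\delta_k,s_0)$, where $s_0=\ell_0^{1/6}/2$. Following Onsager [16], smear its charge over a sphere of radius $\delta_k/2$. Let $\mathcal E_{\mathfrak m}\ge0$ be the field energy of these smeared charges. By Newton's theorem, the Coulomb energy of the unmatched particles is $\mathcal E_{\mathfrak m}-\sum_k1/\delta_k$.

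Let $I$ be a set of active pairs. For $p\in I$, let $U_p$ be the potential of all particles outside $I$, plus half the potential of the other pairs in $I$. All Coulomb interactions of the pairs of $I$, with each other and with the remaining particles, add up to $\sum_{p\in I}V_p$, where

$$V_p=U_p(X_p-r_p/2)-U_p(X_p+r_p/2).$$

Let $E_p$ be the maximum of $|\nabla U_p|$ within distance $s_p$ of $X_p$. As a function of $r_p$ on $|r_p|\le s_p$, $V_p$ is odd and bounded by $s_pE_p$. Its expectation in $\varphi$ over this ball vanishes. Thus $|\langle u,V_pu\rangle|\le2s_pE_p\|Qu\|\|u\|$ for $u$ supported in the ball. On functions that vanish unless all pairs of $I$ are active, we obtain

$$V_p\ge-\tfrac14h_p-Cs_p^2E_p^2. \tag{12}$$

**Lemma 1.** *Let $\mathfrak m$ consist of active pairs, and let $I\subset\mathfrak m$ have $D_p\ge\ell\ge\ell_0$ for all $p\in I$. Then*

$$\sum_{p\in I}s_p^2E_p^2\le C\ell^{-1/3}\Big(\mathcal E_{\mathfrak m}+\sum_{q\in\mathfrak m}D_q^{-4}\Big). \tag{13}$$

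*Proof.* We treat separately the parts of $U_p$ due to unmatched particles and to pairs of $\mathfrak m$. Each part is harmonic in $O_p$, so $E_p^j\le CD_p^{-3}\int_{O_p}|\nabla U_p|^j$ for $j=2,3$.

The first part equals the potential of the smeared charges on every $O_p$. Taking $j=2$, it contributes at most $C\ell^{-8/3}\mathcal E_{\mathfrak m}$.

For the second part, smear both charges of each $q\in\mathfrak m$ uniformly over balls of radius $D_q/8$. This does not change their potential outside $O_q$. The smeared charge is $-\operatorname{div}\mathbf P_q$, where $\mathbf P_q$ is obtained by integrating the ball's density along the segment joining the charges. It is supported in $O_q$ and bounded by $Cs_qD_q^{-3}$. Include in $\mathbf P_q$ a factor $\frac12$ if $q\in I$.

The map from a polarization to its electric field is a matrix of second-order Riesz transforms, so it is bounded on $L^3$ [17]. On $O_p$ the field we need is that of $\sum_q\mathbf P_q$ minus that of $\mathbf P_p$. Since the balls are disjoint,

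$$\sum_{p\in I}D_p^3E_p^3\le C\sum_q\|\mathbf P_q\|_3^3\le C\sum_qs_q^3D_q^{-6}\le C\sum_qD_q^{-4}.$$

Hölder's inequality gives $\sum_Is_p^2E_p^2\le(\sum_ID_p^3E_p^3)^{2/3}(\sum_ID_p^{-5})^{1/3}$, and (13) follows. ∎

### 5.3 A first energy bound

Let $T_{\mathfrak m}$ be the kinetic energy of the unmatched particles, and define

$$B_{\mathfrak m}=\sum_{p\in\mathfrak m}(t_p+h_p)+T_{\mathfrak m}+n_{\mathfrak m}+\mathcal E_{\mathfrak m},\qquad\mathcal B=\sum_{\mathfrak m}\langle\chi_{\mathfrak m}\Phi,B_{\mathfrak m}\chi_{\mathfrak m}\Phi\rangle .$$

Every term in $B_{\mathfrak m}$ is nonnegative.

**Lemma 2.** *There are absolute constants $\ell_0$ and $C_0$ such that, for any numbers of electrons and holes,*

$$\langle A-W\rangle\ge\tfrac1{20}\mathcal B-C_0\langle\mathcal N\rangle-\kappa^4n. \tag{14}$$

*Proof.* Where $\chi_{\mathfrak m}\ne0$, an unmatched particle with $\tilde\delta_k<s_0$ is crowded. This is clear if its unmatched neighbor is identical to it. Otherwise the two form a pair $p\notin\mathfrak m$ with $|r_p|<s_0$, and $\cos\theta_p\ne0$ forces $d_p<2\ell_0$. Hence, for any $\alpha>0$,

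$$\sum_k\frac1{\delta_k}\le\frac{n_{\mathfrak m}}{s_0}+\alpha\sum_k\tilde\delta_k^{-2}+\frac{\mathcal N}{2\alpha}.$$

Lieb and Yau [18, Theorem 5] proved that, for fermions with two internal states, the sum of inverse squared nearest-neighbor distances is at most an absolute constant times the kinetic energy. This applies to $\chi_{\mathfrak m}\Psi$ as a function of the unmatched particles. For small $\alpha$ and $s_0\ge40$, their contribution to $A-W$ is therefore at least

$$\tfrac12T_{\mathfrak m}+\tfrac1{10}n_{\mathfrak m}+\mathcal E_{\mathfrak m}-C\mathcal N .$$

The remaining contribution is $\sum_{p\in\mathfrak m}(t_p+h_p+V_p)$. Apply (12) and (13) with $I=\mathfrak m$ and $\ell=\ell_0$. Insert the result in (7), and use (9), (10) and (11). This gives

$$\langle A-W\rangle\ge\tfrac1{10}\mathcal B-C\langle\mathcal N\rangle-C\ell_0^{-1/3}(\mathcal B+\kappa^4n).$$

Now fix $\ell_0$ so that $C\ell_0^{-1/3}\le1/20$. ∎

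If $w\ge\lambda_0$ up to distance $R_0$, then $W\ge\lambda_0\mathcal N/2$. Take $\lambda_0=2C_0+2$, drop $\mathcal B$ in (14), and let $\kappa\to0$. The result is (S) with $\gamma=1$. This proves the last statement of Theorem 2.

From here on we assume (S) and allow constants to depend on $\gamma$. Combining (S) with (14) gives

$$\mathcal B\le C(\langle A\rangle+\kappa^4n). \tag{15}$$

### 5.4 Recovering the full kinetic energy

The constant lost in (15) would spoil the exciton mass. We need a cutoff that costs only a small fraction of the kinetic energy, even where many excitons gather. We build it from a screened potential.

Let $M$ be a large integer with $\ell:=e^M/2\ge8\ell_0$, and suppose $\kappa e^{2M}\le1$. Writing $y_k=|X_p-x_k|$, define

$$\sigma_p=\sum_{k\notin p}\frac{e^{-\kappa y_k}}{y_k},\qquad\vartheta_p=\frac\pi2\,\zeta\!\left(\frac{\log(1/\sigma_p)}M-1\right).$$

If $\sigma_p\le1/z$ and $\kappa z\le1$, then every $y_k\ge z/2$. In particular $\vartheta_p>0$ implies $D_p\ge\ell$.

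**Lemma 3.** *Pointwise, $|\nabla\vartheta_p|^2\le C/M$. On functions supported in $d_p\ge\ell_0$,*

$$|\nabla\vartheta_p|^2\le\frac CM(t_p+\kappa^2). \tag{16}$$

*Proof.* The gradient is taken in all coordinates. It vanishes almost everywhere outside $e^{-2M}<\sigma_p\le e^{-M}$. In that region

$$|\nabla\vartheta_p|^2\le\frac C{M^2}\Big(|\nabla_{X_p}\log\sigma_p|^2+\kappa^2+\sigma_p^{-2}\sum_k\frac{e^{-2\kappa y_k}}{y_k^4}\Big). \tag{17}$$

The bracket is bounded because every $y_k\ge\ell$. This gives the pointwise statement.

For (16), fix everything except $X_p$. We use the inequality $-\Delta\ge(-\Delta v)/v$, valid for any $v$ that is smooth and positive on the region considered. Away from the particles $\Delta\sigma_p=\kappa^2\sigma_p$, so the choice $v=\sqrt{\sigma_p}$ gives

$$|\nabla_{X_p}\log\sigma_p|^2\le16\,t_p+2\kappa^2 .$$

For the last term of (17), split the region into the $M$ layers $1/(ez)<\sigma_p\le1/z$, with $z=e^M,\dots,e^{2M-1}$. For each layer take $v=\sum_ke^{-\kappa y_k}/(y_k+z)\le\sigma_p$. Differentiation gives

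$$(-\Delta+\kappa^2)v\ge\sum_k\frac{2z\,e^{-\kappa y_k}}{y_k(y_k+z)^3}\ge0 .$$

On the layer we have $y_k+z\le3y_k$ and $z>1/(e\sigma_p)$. There,

$$\frac{(-\Delta+\kappa^2)v}{v}\ge\frac2{27e}\,\sigma_p^{-2}\sum_k\frac{e^{-\kappa y_k}}{y_k^4}.$$

So the last term in the bracket, restricted to one layer, is at most $C(t_p+\kappa^2)$. Summing over the layers gives (16). ∎

We now sort the pairs into two classes, $I$ and $J$, using

$$\chi_{IJ}=\prod_{p\in I}\sin\theta_p\sin\vartheta_p\prod_{p\in J}\sin\theta_p\cos\vartheta_p\prod_{p\notin I\cup J}\cos\theta_p .$$

Summing $\chi_{IJ}^2$ at fixed $I\cup J=\mathfrak m$ gives $\chi_{\mathfrak m}^2$. Summing at fixed $I$ gives $\eta_I^2$, where $\eta_I$ is built like $\chi_{\mathfrak m}$ from the angles $\omega_p=\arcsin(\sin\theta_p\sin\vartheta_p)$. For any derivative $\partial$,

$$\sum_{I,J}|\partial\chi_{IJ}|^2=\sum_q\left(|\partial\theta_q|^2+\sin^2\theta_q\,|\partial\vartheta_q|^2\right). \tag{18}$$

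The $q$th term also bounds $|\partial\omega_q|^2$, since $\omega_q$ is a latitude on the unit sphere with polar coordinates $(\theta_q,\vartheta_q)$.

Put $\Gamma=\sum_p\sin^2\theta_p|\nabla\vartheta_p|^2$ and $\mathcal R=(\mathcal B+\kappa^2n)/M$. Inserting $\sum\chi_{\mathfrak m}^2=1$, we find

$$\langle\Gamma\rangle+\ell^{-1/3}\langle n_s\rangle\le C\mathcal R. \tag{19}$$

Here we used (16) for $p\in\mathfrak m$, the pointwise bound for the at most $n_{\mathfrak m}$ other active pairs, and (10) and (11) for $n_s$.

Now localize $A$ with the functions $\eta_I$. Only pairs with $D_p\ge\ell$ have $\omega_p>0$. By (8) and (19), the localization error is at most $C\mathcal R$. In the sector $I$, the particles outside $I$ contribute their own operator $A$, which is nonnegative by (S). The remaining terms of $W$ are also nonnegative. Hence (12) gives

$$\langle A\rangle\ge\sum_I\sum_{p\in I}\langle\eta_I\Phi,(t_p-Cs_p^2E_p^2)\eta_I\Phi\rangle-C\mathcal R .$$

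In the field term write $\eta_I^2=\sum_J\chi_{IJ}^2$. Apply Lemma 1 with $\mathfrak m=I\cup J$, and then (10). This term too is at most $C\mathcal R$.

Next we replace $\eta_I$ by $\chi_{IJ}$ in the kinetic term. Expanding the squares shows that

$$\sum_J|\partial(\chi_{IJ}\Phi)|^2\le|\partial(\eta_I\Phi)|^2+|\Phi|^2\sum_J|\partial\chi_{IJ}|^2 .$$

So the cost is bounded by (18), summed over the directions $X_p$ of the pairs with $\omega_p>0$. These directions are mutually orthogonal. For active $q$, the angle $\theta_q$ varies with such an $X_p$ only if $q=p$ or if a particle nearest to $X_q$ belongs to $p$. In both cases $D_q\ge\ell/2$. By (8) and (19), the cost is again at most $C\mathcal R$. We have shown that

$$K:=\sum_{I,J}\sum_{p\in I}\langle\chi_{IJ}\Phi,t_p\chi_{IJ}\Phi\rangle\le\langle A\rangle+C\mathcal R .$$

Finally, let $\mathcal B'=\sum_{I,J}\langle\chi_{IJ}\Phi,B_{I\cup J}\chi_{IJ}\Phi\rangle$. The IMS formula gives $\mathcal B'=\mathcal B+\frac12\langle\Gamma\rangle$. Together with (15) this yields

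$$K+\mathcal B'/M\le(1+C/M)\langle A\rangle+C\kappa^2n/M .$$

Given $\varepsilon\in(0,1)$, we can therefore fix $M$ and $\delta>0$ so that, for all small $\kappa$,

$$\langle A\rangle+\varepsilon\kappa^2n\ge(1-\varepsilon)K+2\delta\,\mathcal B'. \tag{20}$$

### 5.5 The free energy

Take $n=2N$, $\kappa=\rho^{1/3}$ and $\tau>0$. The pairs of class $J$ keep only a small part of their kinetic energy in (20), so we must check that they carry little entropy.

Divide the box into equal cubic cells with side between $1/(2\kappa)$ and $1/\kappa$. There are at most $8N$ of them. Put $d_*=\rho^{-1/7}$. Where $\chi_{IJ}\neq0$, a pair $p\in J$ has $\sigma_p>e^{-2M}$. If also $d_p\ge d_*$, then the function $\sum_ke^{-\kappa|x-x_k|}$ exceeds $d_*e^{-2M}$ at $x=X_p$. This function has integral $16\pi N\kappa^{-3}$ and varies by a bounded factor over a cell. Such pairs therefore occupy at most $j_0=\lfloor Ce^{2M}N/d_*\rfloor$ cells.

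Let $\nu$ be the least number of class $J$ centers left outside a set of $j_0$ cells. It depends only on those centers. We have just shown that $\nu\le\sum_{p\in J}\mathbf 1(d_p<d_*)$. By (10), the mean of $d_*^{-4}\nu$ is at most $\mathcal B'$. The right side of (20) is thus at least $\sum_{I,J}\langle\chi_{IJ}\Phi,H_0\chi_{IJ}\Phi\rangle$, where

$$H_0=\sum_{p\in I}[(1-\varepsilon)t_p+\delta h_p]+\delta\Big[\sum_{p\in J}(t_p+h_p)+d_*^{-4}\nu\Big]+\delta\,(T_{I\cup J}+n_{I\cup J}).$$

Sectors with the same $|I|$ and $|J|$ differ only by a relabeling of particles. Keep one sector of each kind, and multiply its $\chi_{IJ}\Phi$ by the square root of the number of equivalent sectors. This maps $\Phi$ isometrically into a product of four Fock spaces: class $I$ pairs, class $J$ pairs, unmatched electrons and unmatched holes. A pair has its center in the box and $|r|\le\kappa^{-1/6}$, with Dirichlet conditions.

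The pairs are bosons if $\Phi=\Psi$. *For product nodes they are fermions*, by (4). This is the only place where the nodes enter the lower bound.

Assign chemical potential $\mu\rho^{2/3}$ to a pair and half of this to an unmatched particle, with $\mu<0$ if the pairs are bosons. By (20) and min-max,

$$f\ge\mu-2\varepsilon-\frac\tau N\left(\log\Xi_I+\log\Xi_J+\log\Xi_u\right), \tag{21}$$

where the $\Xi$'s are the grand partition functions of the three parts of $H_0$. In the following estimates, constants may depend on $\varepsilon$, $\delta$, $\tau$ and $\mu$.

*Unmatched particles.* Each costs an energy of at least $\delta$, so $\log\Xi_u\le CNe^{-\beta\delta}$.

*Class $I$.* The eigenvalues of $h$ in the ball satisfy $\lambda_1\ge0$ and $\lambda_2\ge\frac3{16}$. Also $h\ge-\frac12\Delta_r-\frac14$, so $\operatorname{Tr}e^{-h}\le C\kappa^{-1/2}$. Hence

$$\sum_{j\ge2}e^{-\beta\delta\lambda_j}\le C\kappa^{-1/2}e^{-3\beta\delta/16}\to0,$$

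and excited internal states contribute $o(N)$ to $\log\Xi_I$. For the lowest internal state, the sum over Dirichlet momenta is at most the corresponding integral. Therefore

$$\frac\tau N\log\Xi_I\le(1-\varepsilon)^{-3/2}P_{B,F}(\tau,\mu)+o(1).$$

*Class $J$.* Impose Neumann conditions between the cells, which can only increase $\Xi_J$. Bound $e^{-\beta\delta d_*^{-4}\nu}$ by the sum of the corresponding weights over all choices of $j_0$ cells. Since $\beta\kappa^2=1/\tau$, each chosen cell contributes at most $C$ to the logarithm. Each other cell contributes at most $Ce^{-\beta\delta d_*^{-4}}$. Thus

$$\log\Xi_J\le\log\binom{8N}{j_0}+Cj_0+CNe^{-\beta\delta d_*^{-4}}=o(N),$$

because $j_0/N\to0$ and $\beta d_*^{-4}=\rho^{-2/21}/\tau\to\infty$.

These estimates are uniform in $N$ and in the nodes. In (21), let $\rho\to0$, then $\varepsilon\to0$, and optimize over $\mu$. We obtain $f\ge f_B-o(1)$ in general, and $f\ge f_F-o(1)$ for product nodes. The ground state energy is at least the free energy at any temperature, so the case $T=0$ follows by letting $\tau\to0$. This completes the proof of Theorem 2.

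To obtain Theorem 1, take $w=\lambda_0\mathbf 1(|x|\le R_0)$, for which (S) has been proved. Use the equilibrium state of the pure Coulomb problem, with the same nodes, as a trial state. The Gibbs variational principle gives

$$f_w\le f_{w=0}+\tfrac{4\pi}3\lambda_0R_0^3\,\rho^{1/3}\bar g .$$

The lower bounds of Theorem 2 for $f_w$ now give those of Theorem 1. ∎

## 6. CONSEQUENCES FOR SIMULATIONS

### 6.1 The Bose transition

Suppose that (S) holds, or that $\rho^{1/3}\bar g\to0$ at the temperatures considered. With paired nodes $f$ then converges to $f_B$. Since $f$ is concave in $\tau$ and $f_B$ is differentiable, the scaled energy $f-\tau\,\partial f/\partial\tau$ converges as well. Its limit is $\frac32\zeta_R(\frac52)\pi^{-3/2}\tau^{5/2}$ below the temperature

$$T_c=\pi\,\zeta_R(\tfrac32)^{-2/3}\rho^{2/3}\approx0.637/r_s^2 .$$

Here $\zeta_R$ is the Riemann zeta function and $\rho^{-1}=\frac43\pi r_s^3$. The specific heat of the limit has the ideal Bose gas cusp at $T_c$. The thermal signal seen for 19 pairs in Ref. [3] thus corresponds to a true singularity of the dilute limit, for every width $c$ of the pairing orbital.

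### 6.2 Energy at zero temperature

Under (S), the exact and paired-node energies per pair both lie between $-\frac14$ and $-\frac14+C\rho\log(1/\rho)$. Terms of order $\rho^{1/3}$ or $\rho^{2/3}$, which Ref. [9] looked for numerically, are excluded. For product nodes, parts (b) and (c) give

$$\inf_{G_a,G_b}\frac FN=-\frac14+\frac3{20}(6\pi^2\rho)^{2/3}\,(1+o(1))\approx-\frac14+\frac{0.877}{r_s^2}.$$

At low density this error exceeds the whole Bogoliubov interaction energy, $2.25/r_s^3$. No Jastrow factor, choice of real orbitals, or backflow within a single species can remove it.

Three points remain open. We have not proved (S), or a bound on $\bar g$, for $w=0$; the numerical results of Refs. [9, 10] support (S) but do not establish it. Our results concern the free energy and the energy, and do not establish off-diagonal long-range order or a superfluid density. Finally, nodes that depend on imaginary time and on a reference point are not covered, because the proof uses the min-max principle.
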